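\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\eps}{\varepsilon}

\title[Torus knots and rational homology balls]
{Surgeries on $T_{kq\pm1,q}$ and rational homology balls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aceto and Golla's classification of the positive
integral surgeries on the torus knots $T_{kq\pm1,q}$ that bound rational
homology balls, and we restore three lens spaces missing from the original list.
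The obstruction uses correction terms alone, and amounts to counting the first
few elements of a semigroup. All the sporadic rational balls come from a single
construction, which starts from a sphere with one double point in $\CP$.
\end{abstract}

\maketitle

\section{Introduction}

Casson asked which rational homology $3$--spheres bound smooth rational homology
$4$--balls. Casson and Harer \cite{CH} gave many Seifert fibred examples, and
Lisca \cite{Li1,Li2} settled the question for lens spaces and their connected
sums by means of Donaldson's theorem.

Aceto and Golla \cite{AG} studied the question for Dehn surgeries. Their main
theorem classifies the positive integral surgeries on $T_{p,q}$ that bound when
$p\equiv\pm1\pmod q$. Their proof bounds $p/q$ with Heegaard Floer correction
terms and then runs through a long case analysis of lattice embeddings. It also
draws on Lisca's classification, on cobordisms of plumbed manifolds and on
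rational cuspidal curves. Aceto, Golla, Larson and Lecuona \cite{AGLL} later
extended the classification to all positive torus knots, with a much longer
lattice analysis that builds on \cite{AG}.

Here we prove the theorem of \cite{AG} without lattices or plumbing graphs.
We write $X_n(K)$ for the trace of $n$--surgery on a knot $K$, so that
$\partial X_n(K)=S^3_n(K)$.

\begin{thm}\label{t:main}
Let $p>q>1$ and $n>0$ be integers with $p\equiv\pm1\pmod q$. The following are
equivalent.
\begin{itemize}
\item[(a)] $S^3_n(T_{p,q})$ bounds a rational homology ball.
\item[(b)] $n=m^2$ for an integer $m>0$, and at least $m$ correction terms of
$S^3_n(T_{p,q})$ vanish.
\item[(c)] The triple $(p,q;n)$ is one of:
\begin{itemize}
\item[(i)] $(q+1,q;q^2)$, with $q\ge2$;
\item[(ii)] $(q+1,q;(q+1)^2)$, with $q\ge2$;
\item[(iii)] $(4q\pm1,q;4q^2)$, with $q\ge2$;
\item[(iv)] $(5,2;9)$, $(5,3;16)$, $(13,2;25)$, $(8,3;25)$, $(29,5;144)$,
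$(34,5;169)$;
\item[(v)] $(9,4;36)$, $(25,4;100)$;
\item[(vi)] $(17,3;49)$, $(22,3;64)$, $(43,6;256)$.
\end{itemize}
\item[(d)] $X_n(T_{p,q})$ embeds smoothly in $\CP$.
\end{itemize}
The surgery is a lens space in \textup{(iv)}, a connected sum of two lens spaces
in \textup{(v)}, and a Seifert space over $S^2$ with three singular fibres
otherwise.
\end{thm}

\begin{rem}
The equivalence of (a) and (c) is \cite[Theorem 1.4]{AG}, with one necessary
correction. The list in the arXiv version of that paper omits $(8,3;25)$,
$(29,5;144)$ and $(34,5;169)$, which belong to the last subcase of its proof.
These three surgeries do bound, as we show below. They also occur in families
(15), (18) and (17) of \cite[Theorem 1.1]{AGLL}.

The conventions $p>q$ and $n>0$ are implicit in \cite{AG}. The first only avoids
listing $T_{q+1,q}$ twice. The second is needed, since $S^3_{-1}(T_{3,2})$ bounds
a rational homology ball \cite{FS}.
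\end{rem}

The equivalence of (a) with (b) and with (d) answers, for these knots, two
questions from \cite[Section 1.1]{AGLL}. The proof uses two standard facts about
correction terms (Theorems~\ref{t:vanish} and~\ref{t:surgery}) and Moser's
description of surgeries on torus knots \cite{Mo}. It uses no result of
\cite{AG} or \cite{AGLL}.

Both halves of the argument have precedents in the study of cuspidal plane
curves. Condition (b) prescribes the number of elements of the semigroup
$\langle p,q\rangle$ below each term of an arithmetic progression. For cuspidal
curves this property was conjectured in \cite{FLMN} and proved by Borodzik and
Livingston \cite{BL}, and it was used for classification in \cite{Liu,BCG}. Its
extension to rational balls appears in \cite[Section 5]{AG}. Our observation is
that, when $p\equiv\pm1\pmod q$, a prescribed count often falls between two
\emph{consecutive} integers of the semigroup, and so determines a term of the
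progression exactly. Two such terms give a quadratic equation for $q$.

Our construction is a smooth version of Orevkov's birational transformation
associated with a nodal cubic \cite{Or}; see also \cite{MS}. In the smooth
category the cubic can be replaced by a line or conic with a double point of
either sign. This produces all eleven triples in (iv)--(vi).

\subsection*{Organisation of the paper}
Section~\ref{s:traces} constructs the embeddings in $\CP$.
Section~\ref{s:d} turns condition (b) into a count, and
Section~\ref{s:torus} solves the count and proves Theorem~\ref{t:main}.

\section{Knot traces and rational homology balls}\label{s:traces}

All manifolds are smooth and oriented.

\begin{lemma}\label{l:complement}
If $n>0$ and $X_n(K)$ embeds in $\CP$, then $S^3_n(K)$ bounds a rational
homology ball.
\end{lemma}

\begin{proof}
Let $W$ be the closure of the complement. Since $\partial W$ is a rational
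homology sphere, the Mayer--Vietoris sequence gives
$H_i(X_n(K);\Q)\oplus H_i(W;\Q)\cong H_i(\CP;\Q)$ for $i=1,2,3$. So $W$ is a
rational homology ball.
\end{proof}

To embed $X_n(K)$ it suffices to find a $4$--ball $B\subset\CP$ and a disc $D$
properly embedded in its exterior, with boundary $K\subset\partial B$, such that
the framing of $K$ which extends over $D$ is $n$.

\subsection{The infinite families}

The following is the cabling construction of \cite[Theorem 1.3]{AGLL}, in the
case of the unknot.

\begin{lemma}\label{l:cable}
For $k\in\{1,4\}$ and $q\ge2$, the trace $X_{kq^2}(T_{kq\pm1,q})$ embeds in $\CP$.
\end{lemma}

\begin{proof}
A neighbourhood of a line ($k=1$) or of a smooth conic ($k=4$) is a ball $B$
with a $2$--handle $h$ attached along a $k$--framed unknot. In the attaching
region, take the torus curve that runs $q$ times along and $\pm1$ times around.
In $\partial B$ it is $T_{kq\pm1,q}$. In $\partial h$ it is unknotted, so it
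bounds a disc in $h$. This disc is homologous to $q$ times the core, so the
framing that extends over it is $kq^2$.
\end{proof}

\subsection{Nodal spheres}

A \emph{nodal sphere} is an immersed sphere $C\subset\CP$ with exactly one double
point, which is transverse. If $C$ has degree $s$ and the double point has sign
$\sigma$, then the normal bundle of $C$ has Euler number
\[
k=s^2-2\sigma .
\]
Local coordinates $(x,y)\in\mathbb C^2$ on $\CP$ will be smooth and
orientation-preserving. On a torus $\{|x|=\rho,\ |y|=\rho'\}$ we write $(a,b)$
for the curve $\theta\mapsto(\rho e^{ia\theta},\rho'e^{ib\theta})$. If $a,b>0$
are coprime, this is the knot $T_{a,b}$ in the $3$--sphere containing the torus,
and the torus induces the framing $ab$.

Choose coordinates at the double point in which $C=\{xy=0\}$, and a ball $B$
centred there. The part $Z$ of $C$ outside $B$ is an annulus, and
$N=B\cup(Z\times D^2)$ is a regular neighbourhood of $C$. Its boundary is the
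union of $Z\times S^1$ and the exterior of the Hopf link $C\cap\partial B$. Both
pieces are thickened tori, so $\partial N$ is a torus bundle over the circle.

\begin{lemma}\label{l:monodromy}
Going once round $\partial N$, in a suitable direction, carries the unoriented
curve $(a,b)$ to $(b,kb-a)$.
\end{lemma}

\begin{proof}
Orient $C$ so that the branch $\{x=0\}$ has the complex orientation. Then
$(y,x)$ are oriented (base, fibre) coordinates on the normal bundle of this
branch. On the other branch such coordinates are $(x,y)$ if $\sigma=1$, and
$(\bar x,\bar y)$ if $\sigma=-1$. The bundle of Euler number $k$ over $S^2$ has
transition function $(u,v)\mapsto(u^{-1},u^{-k}v)$. Hence a curve with (base,
fibre) winding numbers $(b,a)$ at the first branch is carried through
$Z\times S^1$ to one with winding numbers $(-b,a-kb)$ at the second. This is the
curve $\pm(b,kb-a)$.
\end{proof}

\begin{defn}
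Let $A$ be a line or a smooth conic that meets the nodal sphere $C$ in a single
point. Suppose that $A=\{y=x^q\}$ in some coordinates centred at that point.
The pair $(A,C)$ has \emph{type $(q,+1)$} if $C=\{y=0\}$ in these coordinates,
and \emph{type $(q,-1)$} if $C=\{xy=0\}$.
\end{defn}

\begin{prop}\label{p:twist}
Let $(A,C)$ have type $(q,\eps)$, let $r$ be the degree of $A$, and suppose that
$k,q\ge2$. Put $p=kq+\eps$ and $n=pq-q+r^2$. Then $X_n(T_{p,q})$ embeds in $\CP$.
\end{prop}

\begin{proof}
Choose $N$ so that $A$ meets it only in a coordinate ball $B'\subset N$ about
$A\cap C$. If $\eps=-1$ we take $B'=B$. If $\eps=1$ we take a bidisc
$B'\subset Z\times D^2$, thin enough that $A$ leaves it through $Z\times S^1$.
The rest of $A$ is a disc $D$ in the exterior of $N$. Its boundary
$J\subset\partial N$ is the curve $(1,q)$ on a torus $F$.

In $\partial B'$ the torus $F$ induces the framing $q$ on $J$, while the framing
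that extends over $D$ is $A\cdot A=r^2$. An isotopy of $\partial N$ extends over
the exterior of $N$, and preserves the difference $r^2-q$ between these two
framings. So it suffices to isotope $(F,J)$ within $\partial N$ into
$\partial B$, in such a way that $J$ becomes $T_{p,q}$ and $F$ induces the
framing $pq$.

If $\eps=-1$, then $F$ is a fibre of $\partial N$. Going once round takes
$(1,q)$ to $(q,kq-1)$, as required.

If $\eps=1$, then $F$ bounds a tubular neighbourhood of the meridian
$c=\{x=0\}\cap\partial B'$ of $C$. Frame $c$ by nearby meridians, that is, by the
torus fibre containing it. With respect to this framing, $J$ is the
$(q,1)$--cable of $c$. Slide $c$ along $Z$ until it is the curve $(0,1)$ in
$\partial B$, and then go once round. It becomes the curve $(1,k)$, an unknot on
which the fibre induces the framing $k$. Thus $J$ becomes the $(q,kq+1)$--cable
of an unknot, which is $T_{p,q}$, and $F$ becomes the cabling torus, which
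induces the framing $pq$.
\end{proof}

\begin{cor}\label{c:exist}
The trace $X_n(T_{p,q})$ embeds in $\CP$ for every triple in
Theorem~\textup{\ref{t:main}(c)}.
\end{cor}

\begin{proof}
Lemma~\ref{l:cable} gives (i) and (iii). It also gives (ii), when applied with
$k=1$, the minus sign, and $q+1$ in place of $q$. For (iv)--(vi) we supply pairs
$(A,C)$ to Proposition~\ref{p:twist}.

\emph{Degrees $s=1,2$.} Start from smooth curves $A$ and $C_0$ of degrees $r$ and
$s$ that meet at a single point, with contact of order $rs$. For
$\{r,s\}=\{1,2\}$ take $y=0$ and $y=x^2$. For $r=s=2$ take $y=x^2$ and
$y=x^2+y^2$. Adding a kink of sign $\sigma$ to $C_0$, away from $A$, gives a pair
of type $(rs,+1)$.

We can instead put the double point on $A$. Let $q=rs-\sigma$, and choose
coordinates in which $A=\{y=0\}$ and $C_0=\{y=x^{rs}\}$. The link of
$\{y=x^q\}\cup\{x=0\}$, with the second branch oriented by $\sigma$, is isotopic
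in the complement of $A$ to the curves $(1,q)$ and $(0,\sigma)$ on two parallel
tori. Projected to one torus these curves cross once, and the oriented resolution
of the crossing is $(1,rs)$, the link of $C_0$. The resolution is a saddle
cobordism disjoint from $A$. Replace the part of $C_0$ in a small ball by this
pair of pants, capped by the two branches. The result is a nodal sphere of degree
$s$ and sign $\sigma$. The substitution $y\mapsto x^q-y$ shows that the new pair
has type $(rs-\sigma,-1)$.

\emph{Degree $s=3$.} The nodal cubic $y^2=x(x-1)^2$ has contact of order $3$ with
the line at infinity, and of order $6$ with the conic $y^2=x-2x^2$ at the origin.
This gives types $(3,+1)$ and $(6,+1)$. The conic $y=x^2$ meets the nodal cubic
$xy=x^3-y^3$ only at the node, with multiplicities $5$ and $1$ on the two
branches. This gives type $(5,-1)$.

Proposition~\ref{p:twist} now yields the following triples.
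\[
\begin{array}{rcrc|cc}
\eps & s & \sigma & k & r=1 & r=2\\ \hline
 1 & 2 &  1 & 2 & (5,2;9)   & (9,4;36)\\
 1 & 2 & -1 & 6 & (13,2;25) & (25,4;100)\\
 1 & 3 &  1 & 7 & (22,3;64) & (43,6;256)\\
-1 & 1 & -1 & 3 &           & (8,3;25)\\
-1 & 2 &  1 & 2 &           & (5,3;16)\\
-1 & 2 & -1 & 6 & (17,3;49) & (29,5;144)\\
-1 & 3 &  1 & 7 &           & (34,5;169)
\end{array}
\]
These are all the triples in (iv)--(vi).
\end{proof}

\section{Correction terms and the semigroup}\label{s:d}

We need two facts about the correction terms $d(Y,\mathfrak t)$ of Ozsv\'ath and
Szab\'o.

\begin{thm}[{\cite[Lemma 3]{CG}, \cite[Proposition 9.9]{OSz}}]\label{t:vanish}
If a rational homology sphere $Y$ bounds a rational homology ball, then
$|H_1(Y;\Z)|=m^2$ for some integer $m>0$. Exactly $m$ spin$^c$ structures on $Y$
extend over the ball, and their correction terms vanish.
\end{thm}

\begin{thm}[{\cite[Theorem 6.1]{OwS}}]\label{t:surgery}
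Let $K$ be a knot with a positive integral L--space surgery, and let
$\Delta(z)=\sum_l a_lz^l$ be its Alexander polynomial, with $a_{-l}=a_l$ and
$\Delta(1)=1$. For $n>0$, the spin$^c$ structures on $S^3_n(K)$ can be labelled by
$\Z/n\Z$ so that, for $|i|\le n/2$,
\[
d(S^3_n(K),i)=\frac{(n-2|i|)^2}{4n}-\frac14-2\sum_{l>|i|}(l-|i|)\,a_l .
\]
\end{thm}

Let $p>q>1$ be coprime. Theorem~\ref{t:surgery} applies to $T_{p,q}$, whose
$(pq-1)$--surgery is a lens space \cite{Mo}. Put $g=(p-1)(q-1)/2$. Let
$\Gamma\subset\Z_{\ge0}$ be the semigroup generated by $p$ and $q$, and for
$x\in\Z$ let
\[
R(x)=\#\{\gamma\in\Gamma:\gamma<x\}.
\]
Each element of $\Gamma$ is uniquely $uq+vp$ with $u\ge0$ and $0\le v<q$. Hence
\[
\sum_{\gamma\in\Gamma}z^\gamma=\frac{1-z^{pq}}{(1-z^p)(1-z^q)}
=\frac{z^g\Delta(z)}{1-z}.
\]
Dividing by $1-z$ and comparing coefficients gives
$R(g-i)=\sum_{l>i}(l-i)a_l$ for every $i\in\Z$. The symmetry of $\Delta$ then
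gives
\begin{equation}\label{e:sym}
R(g+i)=R(g-i)+i .
\end{equation}
So Theorem~\ref{t:surgery} takes the following form, for $i$ of either sign:
\begin{equation}\label{e:d}
d(S^3_n(T_{p,q}),i)=\frac{(n-2i)^2}{4n}-\frac14-2R(g-i),\qquad |i|\le n/2 .
\end{equation}

\begin{prop}\label{p:count}
Suppose that at least $m$ correction terms of $S^3_{m^2}(T_{p,q})$ vanish. Define
integers $x_j$, in arithmetic progression with difference $m$, by
\begin{equation}\label{e:x}
(p-1)(q-1)=m(m-2j-1)+2x_j .
\end{equation}
Then $R(x_j)=j(j+1)/2$ for $0\le j\le m$.
\end{prop}

\begin{proof}
Use the labels $-m^2/2<i\le m^2/2$. By \eqref{e:d}, the $i$--th correction term
vanishes if and only if
\[
\Bigl(\frac{m^2-2i}{m}\Bigr)^2=1+8R(g-i).
\]
In that case $(m^2-2i)/m$ is an odd integer $2j+1$ with $0\le j<m$. Then
$g-i=x_j$, and the equation reads $R(x_j)=j(j+1)/2$. There are only $m$ such
values of $j$, so all of them occur.

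For $j=m$, note that $x_m=g+m(m+1)/2$ and $R(g-m(m+1)/2)\le R(x_0)=0$. The claim
follows from \eqref{e:sym}.
\end{proof}

\section{Integral surgeries on torus knots}\label{s:torus}

Throughout this section we assume the hypothesis of Proposition~\ref{p:count}.

\subsection{Preliminaries}

Since $R(x_0)=0$, we have $x_0\le0$. By \eqref{e:x},
\begin{equation}\label{e:mlow}
m(m-1)\ge(p-1)(q-1),
\end{equation}
and in particular $m\ge2$. Next, $R(x_1)=1$ and $R(x_2)=3$, while
$0,q,2q,3q\in\Gamma$. Therefore
\begin{equation}\label{e:first}
1\le x_1\le q,\qquad x_2\le3q,\qquad m=x_2-x_1\le3q-1 .
\end{equation}
These bounds already give a slightly sharper form of \cite[Theorem 1.3]{AG}.

\begin{lemma}\label{l:nine}
We have $p\le9q-5$.
\end{lemma}

\begin{proof}
By \eqref{e:x} with $j=2$, and by \eqref{e:first},
\[
(p-1)(q-1)=m(m-5)+2x_2\le(3q-1)(3q-6)+6q=(9q-6)(q-1).\qedhere
\]
\end{proof}

The next lemma is the step that uses the congruence $p\equiv\pm1\pmod q$.

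\begin{lemma}\label{l:pin}
Let $p=kq+\eps$ with $\eps=\pm1$ and $q\ge3$, and let $i$ and $x$ be integers.
\begin{itemize}
\item[(1)] If $k\le i<2k$ and $R(x)=2i-k+1$, then $x=iq+(1+\eps)/2$.
\item[(2)] If $2k\le i<3k$ and $R(x)=3(i-k)+1$, then $x=iq+\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $uq+vp=(u+kv)q+\eps v$, the semigroup is the union of the blocks
\[
\Gamma_i=\{iq+\eps v:\ 0\le v<q,\ kv\le i\},\qquad i\ge0 .
\]
Each block consists of consecutive integers and lies to the left of the next
block. As $q\ge3$, the first $k$ blocks have one element, the next $k$ have two,
and the next $k$ have three. So the number of elements preceding $\Gamma_i$ is
$2i-k$ in case (1) and $3(i-k)$ in case (2). In either case exactly one element
of $\Gamma_i$ is less than $x$. Since $\Gamma_i$ also contains
$\min\Gamma_i+1$, we get $x=\min\Gamma_i+1$, which is the stated value.
\end{proof}

\subsection{The main result}

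\begin{prop}\label{p:list}
If $p\equiv\pm1\pmod q$, then $(p,q;m^2)$ is listed in
Theorem~\textup{\ref{t:main}(c)}.
\end{prop}

\begin{proof}
Suppose first that $q=2$. By \eqref{e:x}, $p=m(m-3)+2x_1+1$. Here
$x_1\in\{1,2\}$ and $2\le m\le5$ by \eqref{e:first}, and $3\le p\le13$ by
Lemma~\ref{l:nine}. So $(p,m)$ is one of $(3,2)$, $(3,3)$, $(5,3)$, $(7,4)$,
$(9,4)$, $(13,5)$. All six give listed triples.

Now let $q\ge3$ and $p=kq+\eps$. By Lemma~\ref{l:nine}, $1\le k\le8$.

\smallskip
\noindent\textbf{First case: $k=1$ or $4$.}
By \eqref{e:x} with $j=1$, and by \eqref{e:first},
\[
(p-1)(q-1)-2q\le m(m-3)\le(p-1)(q-1)-2 .
\]
The function $m(m-3)$ is strictly increasing for $m\ge2$. If $k=1$, then $p=q+1$
and the two bounds are $q(q-3)$ and $(q+1)(q-2)$. Hence $m\in\{q,q+1\}$, giving
(i) and (ii). If $k=4$, then
\[
(2q-1)(2q-4)<4q^2-8q+2\le m(m-3)\le4q^2-4q-2<(2q+1)(2q-2).
\]
Hence $m=2q$, giving (iii).

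\smallskip
\noindent\textbf{Second case: $k\in\{2,3,5,6,7,8\}$.}
By \eqref{e:mlow}, $m(m-1)\ge2(3k-2)$. So $m\ge4$, and $m\ge7$ if $k\ge6$.
Proposition~\ref{p:count} therefore supplies the values
\[
R(x_2)=3,\qquad R(x_3)=6,\qquad R(x_4)=10,
\]
and, when $k\ge6$, the values
\[
R(x_5)=15,\qquad R(x_6)=21,\qquad R(x_7)=28 .
\]
For each $k$, Lemma~\ref{l:pin} applies to two of these values, and so determines
two terms of the progression. They are shown in the table below, where the
integer $i$ of the lemma is the coefficient of $q$. The two terms determine the
common difference $m$. Substituting into \eqref{e:x} then gives a quadratic
equation for $q$, whose roots are also shown.

For example, let $p=6q-1$. Since $15=2\cdot10-6+1$ and $28=3(15-6)+1$, we have
$x_5=10q$ and $x_7=15q-1$. Thus $m=(5q-1)/2$, and \eqref{e:x} with $j=5$ becomes
$(q-3)(q-5)=0$.
\[
\renewcommand{\arraystretch}{1.15}
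\begin{array}{c|ll|c|c|l}
p & \multicolumn{2}{c|}{\text{two terms}} & m & \text{roots}
  & \text{triples with }q\ge3\\ \hline
2q+1 & x_2=2q+1  & x_4=5q+1  & 3q/2     & 2,\,4  & (9,4;36)\\
2q-1 & x_2=2q    & x_4=5q-1  & (3q-1)/2 & 1,\,3  & (5,3;16)\\
3q+1 & x_3=4q+1  & x_4=6q+1  & 2q       & 1,\,2  & \text{none}\\
3q-1 & x_3=4q    & x_4=6q-1  & 2q-1     & 2,\,3  & (8,3;25)\\
5q+1 & x_3=5q+1  & x_4=7q+1  & 2q       & -1,\,2 & \text{none}\\
5q-1 & x_3=5q    & x_4=7q    & 2q       & 1,\,2  & \text{none}\\
6q+1 & x_5=10q+1 & x_7=15q+1 & 5q/2     & 2,\,4  & (25,4;100)\\
6q-1 & x_5=10q   & x_7=15q-1 & (5q-1)/2 & 3,\,5  & (17,3;49),\ (29,5;144)\\
7q+1 & x_4=8q+1  & x_7=16q+1 & 8q/3     & 3,\,6  & (22,3;64),\ (43,6;256)\\
7q-1 & x_4=8q    & x_7=16q-1 & (8q-1)/3 & 2,\,5  & (34,5;169)\\
8q+1 & x_5=11q+1 & x_6=14q+1 & 3q       & 1,\,2  & \text{none}\\
8q-1 & x_5=11q   & x_6=14q   & 3q       & -1,\,2 & \text{none}
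\end{array}
\]
Every triple in the last column appears in (iv)--(vi).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:vanish} gives (a)$\Rightarrow$(b), Proposition~\ref{p:list} gives
(b)$\Rightarrow$(c), Corollary~\ref{c:exist} gives (c)$\Rightarrow$(d), and
Lemma~\ref{l:complement} gives (d)$\Rightarrow$(a).

By \cite{Mo}, $S^3_n(T_{p,q})$ is a connected sum of two lens spaces if $n=pq$,
a lens space if $|pq-n|=1$, and otherwise a Seifert space over $S^2$ with three
singular fibres, of orders $p$, $q$ and $|pq-n|$. In (i)--(vi) the value of
$|pq-n|$ is $q$, $q+1$, $q$, $1$, $0$ and $2$ respectively. This proves the last
assertion.
\end{proof}

\end{document}
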